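\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\bar{\mathcal S}}
\newcommand{\pS}{\check{\mathcal S}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tf}{\textsc{f}}
\newcommand{\Tr}{T_{\rm rel}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title{Sharp asymptotics for the relaxation time in metastable wetting}
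\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the corner-flip dynamics of a polymer of length $N$ whose ends are held at height $aN$, $a\in(0,1/2)$, above a wall with pinning parameter $\gl$. Lacoin and Teixeira proved that the relaxation time is at most polynomial in $N$ for $\gl\le\frac2{1-2a}$, and found its exponential growth rate for larger $\gl$. We give an asymptotic equivalent for all $a$ and $\gl>0$. For $\gl\le\frac2{1-2a}$ the spectral gap equals $1-\cos(\pi/N)$ up to an exponentially small error, so that there is no critical slow-down. For $\gl>\frac2{1-2a}$ we prove an Eyring--Kramers formula, whose constant is a transmission coefficient of the dynamics on the whole line.
\end{abstract}

\maketitle

\section{Introduction}

A liquid lying over a groove in an attractive solid may remain suspended for a very long time, because its interface has to be stretched before it gains any adhesion energy. De Coninck, Dunlop and Huillet \cite{CDH11} described this effect with a $1+1$ dimensional model. Lacoin and Teixeira \cite{LT15} gave a rigorous treatment of a variant based on the random walk pinning model, and this variant is our subject. The interface is a lattice path of length $N$ with both ends at distance about $aN$ from a wall. Each contact with the wall multiplies its weight by $\gl$, and it evolves by corner flips.

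\medskip

Without a wall, the spectral gap of the dynamics is $1-\cos(\pi/N)$, see Wilson \cite{Wil04}. Caputo, Martinelli and Toninelli \cite{CMT08} showed that this value is a lower bound, for every $\gl$, when the ends lie on the wall. Lifting the ends produces a dynamical transition at $\gl_*=2/(1-2a)$. It is proved in \cite{LT15} that the relaxation time satisfies $\Tr=O(N^{16})$ for $\gl\le\gl_*$, and that $\Tr=e^{N(E(a,\gl)+o(1))}$ for $\gl>\gl_*$, with an explicit $E(a,\gl)>0$. To our knowledge these bounds have not been improved since. Results of similar precision were obtained by Lacoin and Yang \cite{LY22} for a polymer pulled by an external field. In \cite[Remark 4.5]{LT15} the authors conjecture that the gap is of order $N^{-2}$ below $\gl_*$, and ask whether it becomes much smaller at $\gl_*$.

\medskip

We answer both questions and determine $\Tr$ up to a factor $1+o(1)$ in the whole phase diagram. With $\gl_c>\gl_*$ the point where the polymer becomes pinned at equilibrium, the picture is the following.
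\begin{enumerate}[(a)]
\item For $\gl\le\gl_*$, critical point included, $\Tr\sim2N^2/\pi^2$. The wall changes the gap only by an exponentially small amount.
\item For $\gl_*<\gl<\gl_c$, $\Tr$ is of order $\sqrt N\,e^{NE(a,\gl)}$.
\item For $\gl\ge\gl_c$, $\Tr$ is of order $e^{NE(a,\gl)}$.
\end{enumerate}
The precise statements, with the constants in (b) and (c), are Theorems \ref{th:fast} and \ref{th:slow}.

\medskip

Several of our tools are borrowed. The decomposition according to the extreme contact points comes from \cite{LT15}. The use of linear test functions together with monotonicity comes from \cite{Wil04,CMT08}. At $\gl_*$ we compare the pinned polymer with an exclusion process with reservoirs, which we control by the one-particle comparison of Liggett \cite{Lig85} (see also \cite{Sal23}). Expressing a transition rate through the plateau of a reactive flux is classical in chemical physics \cite{Cha78}. Here the work lies in justifying it for a saddle with infinitely many degrees of freedom.

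\section{Model and results}

\subsection{Statics}

Fix $a\in(0,1/2)$ and $\gl>0$. For even $N$, let $h$ be the smallest even integer with $h\ge aN$, and set
\[
\cS:=\{\eta\in\mathbb Z_+^{\{0,\dots,N\}}:\ \eta_0=\eta_N=h,\ |\eta_{x+1}-\eta_x|=1\text{ for all }x\}.
\]
A path with $H(\eta)$ zeros has weight $w(\eta):=\gl^{H(\eta)}$. We write $w(f;A):=\sum_{\eta\in A}w(\eta)f(\eta)$, and use $w(f)$ and $w(A)$ in the obvious way. The equilibrium measure is $\pi:=w/Z$, where $Z:=w(\cS)$.

The free paths $\bS:=\{H=0\}$ and the pinned paths $\pS:=\{H\ge1\}$ have weights $\bar Z$ and $\check Z$. The corresponding conditioned measures are $\bar\pi$ and $\check\pi$. We let $\partial:=\{H=1\}$ and $B:=\#\partial$. Finally we set $\gl_*:=2/(1-2a)$,
\[
\tf(\gl):=\ind_{\gl>2}\log\frac{\gl}{2\sqrt{\gl-1}},\qquad q(s):=\frac{(1+s)\log(1+s)+(1-s)\log(1-s)}2,
\]
and let $\gl_c>\gl_*$ be the solution in $(2,\infty)$ of $\tf(\gl)=a\log(\gl-1)$.

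\subsection{Dynamics}

Each site $x\in\{1,\dots,N-1\}$ carries a Poisson clock of rate one. When it rings, $\eta_x$ is resampled according to $\pi$ given the other heights. Thus a corner flip $\eta\to\eta'$ inside $\cS$ occurs at rate $r(\eta,\eta')=w(\eta')/(w(\eta)+w(\eta'))$, and we call $\{\eta,\eta'\}$ an edge. We denote the generator by $\cL$ and the semigroup by $P_t$. It is convenient not to normalize the Dirichlet form:
\[
D(f):=-w(f\cL f)=\sum_{\text{edges }\{\eta,\eta'\}}w(\eta)r(\eta,\eta')(f(\eta')-f(\eta))^2 .
\]
The sum over the edges contained in a set $A$ is $D_A(f)$, and $\bar D:=D_{\bS}$, $\check D:=D_{\pS}$. The spectral gap and the relaxation time are given by
\[
g=\Tr^{-1}:=\min_f\frac{D(f)}{Z\var_\pi(f)} .
\]

The same update rule defines a dynamics on nonnegative paths indexed by $\mathbb Z$. Let $(\zeta_x)_{x\ge0}$ and $(\zeta_{-x})_{x\ge0}$ be independent nearest neighbor walks with drift $2a$, started at $0$ and conditioned to be positive at all later times. Let $\zeta'$ be obtained from $\zeta$ by raising $\zeta_0$ to $2$. Running the dynamics from these two initial conditions, we set
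\begin{equation}\label{e:Theta}
\Theta(t):=\bP[\zeta(t)\text{ touches the wall}]-\bP[\zeta'(t)\text{ touches the wall}].
\end{equation}

\subsection{The main results}

\begin{theorem}\label{th:fast}
If $0<\gl\le\gl_*$, there exists $c=c(a,\gl)>0$ such that for all large $N$
\[
\big|g-(1-\cos(\pi/N))\big|\le e^{-cN}.
\]
In particular $\Tr\sim2N^2/\pi^2$.
\end{theorem}

\begin{theorem}\label{th:slow}
If $\gl>\gl_*$, the limit $\vartheta:=\lim_{t\to\infty}\Theta(t)$ exists and belongs to $(0,2/3]$, and
\begin{equation}\label{e:EK}
\Tr\sim\frac{1+\gl}{\gl\vartheta}\,\frac{\bar Z\check Z}{ZB}.
\end{equation}
Explicitly,
\[
\Tr\sim\frac{(1+\gl)\sqrt{1-4a^2}}{2a\gl\vartheta}\,e^{Nq(2h/N)}\times
\begin{cases}
\dfrac{\gl(\gl-2)}{(\gl-1)^{h+1}}\sqrt{\dfrac{\pi N}2}\;e^{N\tf(\gl)}&\text{if }\gl<\gl_c,\\[2mm]
1&\text{if }\gl\ge\gl_c.
\end{cases}
\]
\end{theorem}

\begin{remark}
Replacing $h$ by $aN$ changes the last expression by a bounded factor and gives back the activation energy of \cite{LT15}. We do not know a closed formula for $\vartheta$. The parameters are fixed throughout, and we do not study the crossover in which $\gl$ decreases to $\gl_*$ as $N$ grows.
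\end{remark}

\section{Technical preliminaries}

From now on $N$ is large, and $c,C$ denote positive constants that depend only on $a$ and $\gl$. We set $d:=(1-2/\gl)_+$ and $\varrho:=4/(1-d^2)$. Note that $d-2a$ has the sign of $\gl-\gl_*$.

\subsection{Partition functions}

The number of paths of length $l$ that start at $k\ge1$ and first reach $0$ at time $l$ is $Q_k(l)=\frac kl\binom l{(l-k)/2}$. Concatenation gives $\sum_lQ_j(l)Q_k(n-l)=Q_{j+k}(n)$, so that $B=Q_{2h}(N)$. We also have
\begin{equation}\label{e:ratio}
\frac{Q_k(l+2)}{\varrho\,Q_k(l)}=\frac{(1-d^2)\,l(l+1)}{(l+2)^2-k^2}.
\end{equation}

For even $j$, let $Y_j$ be the total weight of the nonnegative paths of length $j$ from $0$ to $0$, both endpoints counting as contacts. This is a diagonal entry of the $j$-th power of a symmetric transfer matrix, multiplied by $\gl$. Hence $Y_{j+2}/Y_j$ is nondecreasing. Its limit is $4e^{2\tf(\gl)}=\varrho$ (see \cite[Section 2.1]{CMT08}), and therefore
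\begin{equation}\label{e:Y}
Y_{j+2}\le\varrho Y_j,\qquad(\gl-1)\varrho\le\gl^2 .
\end{equation}

For $\eta\in\pS$, let $L$ and $R$ be the first and last contacts. The set $\{L=l,\ N-R=l'\}$ is defined for even $l,l'\ge h$ with $l+l'\le N$. Its weight is
\[
W(l,l')=Q_h(l)\,Y_{N-l-l'}\,Q_h(l').
\]
We write $m_f(l,l')$ for the $\pi$-average of $f$ on this set, and also view $m_f$ as a function on $\pS$.

Suppose that $\gl>2$, and consider the walk that steps up with probability $1/\gl$, so that its drift is $-d$. Its hitting time of $0$ from $k$ has law $p_k(l)=Q_k(l)\varrho^{-l/2}(\gl-1)^{k/2}$. By \eqref{e:ratio}, $p_k$ is unimodal with mode $k/d+O(1)$. Let $u_j$ be the probability that the walk, started and reflected at $0$, is at $0$ at the even time $j$. Comparing the weights of excursions gives $Y_j=\gl\varrho^{j/2}u_j$. By \eqref{e:Y} and the renewal theorem, $u_j$ decreases exponentially fast to $u_\infty=(\gl-2)/(\gl-1)$. We obtain
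\begin{equation}\label{e:W}
W(l,l')=\Gamma\,p_h(l)p_h(l')u_{N-l-l'},\qquad\Gamma:=\gl\varrho^{N/2}(\gl-1)^{-h}.
\end{equation}
For $\gl>\gl_*$, this shows that $\check Z\sim u_\infty\Gamma$ and that $B/\check Z$ is exponentially small. For $\gl=\gl_*$ it gives $\check Z\le\Gamma\le C2^Ne^{-Nq(2a)}$. Since $\check Z$ increases with $\gl$, $\pi(\pS)$ is exponentially small for all $\gl\le\gl_*$. Finally, Stirling's formula gives
\begin{equation}\label{e:stir}
\bar Z\sim2^N\sqrt{\frac2{\pi N}},\qquad B\sim\frac{2a}{\sqrt{1-4a^2}}\,e^{-Nq(2h/N)}\bar Z .
\end{equation}

For a path that visits level $k$, let $\ell_k$ be the distance between its first and last visits. Set $b:=2h/N$, $\sigma:=\frac12\sqrt{1-b^2}$ and $\tau:=\sqrt{(1+b)/(1-b)}$.

\begin{lemma}\label{l:count}
For $0\le k\le h$ and $n\ge0$,
\begin{equation}\label{e:tilt}
Q_{2h-k}(N-n)\le CB\sigma^n\tau^k .
\end{equation}
For fixed $k$ and $n$ of equal parity, $Q_{2h-k}(N-n)\sim B\sigma^n\tau^k$. Moreover there is $M_0\ge1$ such that for $0\le k\le h/2$
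\begin{equation}\label{e:long}
\#\{\ell_k\ge n\}\le CB\tau^{2k}(2\sigma)^n,\qquad\#\{\ell_k>M_0k\}\le CBe^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
For a walk $S$ with drift $b$ we have $Q_j(m)\sigma^m\tau^j=\frac jm\bP[S_m=j]$. Apply this to $(j,m)=(2h-k,N-n)$, where we may assume $m\ge j\ge h$, and to $(j,m)=(2h,N)$. The local limit theorem gives the first two claims. At most $2^nQ_{2h-2k}(N-n)$ paths have $\ell_k=n$, and $2\sigma$ is bounded away from $1$, so \eqref{e:long} follows.
\end{proof}

\subsection{Monotonicity and Poincar\'e inequalities}

We will use the dynamics on sub-intervals with fixed endpoints, and its restriction to positive paths, in which flips that create a contact are suppressed. All these chains are monotone for the pointwise order, see \cite[Section 2.2]{CMT08}. Their semigroups therefore preserve decreasing functions. As decreasing functions span all functions, the gap has a decreasing eigenfunction. The equilibrium measures, and their restrictions to sublattices, satisfy the FKG inequality. A direct computation gives
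\begin{equation}\label{e:drift}
\cL\eta_x=\frac{\eta_{x-1}+\eta_{x+1}}2-\eta_x+\ind_{\{\eta_{x\pm1}=0\}}-\frac{\gl-1}{\gl+1}\ind_{\{\eta_{x\pm1}=1\}} .
\end{equation}
For the restriction to positive paths, the last two terms are replaced by $+\ind_{\{\eta_{x\pm1}=1\}}$.

Set $\kappa_n:=1-\cos(\pi/n)\ge2/n^2$ and $\kappa:=\kappa_N$. We use two known bounds.
\begin{enumerate}[(G1)]
\item The dynamics on positive paths of length $n$ with given endpoints has gap at least $\kappa_n$ \cite{Wil04}.
\item For every $\gl>0$, the dynamics on nonnegative paths of length $n$ from $0$ to $0$ has gap at least $\kappa_n$ \cite[Theorem 3.1]{CMT08}.
\end{enumerate}
Let us recall why (G1) holds. If $\Phi=\sum_x\sin(\pi x/n)\eta_x$, then $\cL\Phi+\kappa_n\Phi$ is decreasing. For a decreasing eigenfunction $F$ with eigenvalue $g'>0$, FKG gives $(\kappa_n-g')\cov(F,\Phi)\ge0$. Computing $g'\cov(F,\Phi)$ with the Dirichlet form shows that it is negative, whence $g'\ge\kappa_n$.

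Given $L$ and $R$, a pinned path consists of three independent stretches of length at most $N-h$. Hence (G1) and (G2) imply
\begin{equation}\label{e:fibre}
w\big((f-m_f)^2;\pS\big)\le\check D(f)/\kappa_{N-h}.
\end{equation}

\begin{lemma}\label{l:window}
Let $1\le j<k\le h$, $n\ge2$, and $E:=\{\eta\in\bS:\min\eta\le k-j,\ \ell_k\le n\}$. For every $f$,
\begin{equation}\label{e:window}
w(f^2;E)^{1/2}\le\big(\bar D(f)/\kappa_n\big)^{1/2}+e^{-j^2/2n}\,w\big(f^2;\bS\cap\{\min\eta\le k\}\big)^{1/2}.
\end{equation}
For $k\ge h$ and $E:=\{\eta\in\bS:\max\eta\ge k+j,\ \ell_k\le n\}$, the same bound holds with last term $2e^{-j^2/2n}w(f^2)^{1/2}$. Moreover, for $2\le k\le h$,
\begin{equation}\label{e:trace}
w\big(f^2;\partial\cap\{\ell_k\le n\}\big)\le Cn^3D(f)+Cne^{-(k-1)^2/n}w(f^2).
\end{equation}
\end{lemma}

\begin{proof}
Condition on the first and last visits to level $k$ and on the path outside them. What remains is a positive bridge of length at most $n$. By the reflection principle, an unconstrained bridge descends by $j$ with probability at most $e^{-j^2/n}$. By FKG the same holds for the positive bridge. Write $f$ as its conditional mean plus a fluctuation. Bounding the fluctuation by (G1) and using the triangle inequality gives \eqref{e:window}. For the maximum, use instead that the bridge is positive with probability at least $1/2$.

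For \eqref{e:trace}, let $\eta'$ be the path obtained by raising the contact of $\eta\in\partial$. Then $f(\eta)^2\le2(f(\eta)-f(\eta'))^2+2f(\eta')^2$. We have $\min\eta'=1$ and $\ell_k(\eta')=\ell_k(\eta)$, and each $\eta'$ arises at most $n$ times. We conclude by \eqref{e:window} with $j=k-1$.
\end{proof}

\subsection{Moving the first contact point}

Consider the nonnegative paths of length $n$ from $k\ge2$ to $0$, with weight $\gl^H$. We call this the \emph{one-sided system} $(n,k)$. In it, $\{L=l\}$ has weight $V(l)=Q_k(l)Y_{n-l}$, and we let $m(l)$ be the average of $f$ on this set. Put $\theta_j:=j$ if $\gl\le2$ and $\theta_j:=\log j$ if $\gl>2$.

\begin{lemma}\label{l:move}
For $k\le l\le n-2$ of the same parity, and every $f$,
\[
V(l)\big(m(l+2)-m(l)\big)^2\le C(l+\theta_{n-l})\,D_{\{L\in\{l,l+2\}\}}(f).
\]
\end{lemma}

\begin{proof}
We start with a general observation. Take one of the monotone chains above, with normalized Dirichlet form $\cE$, and let $\cA:=\sum_x\eta_x$. Let $A$ be a decreasing event such that
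\begin{equation}\label{e:hyp}
\cov(F,\ind_A)\le\cov(F,\cL\cA)\quad\text{for all decreasing }F.
\end{equation}
The function $F=\int_0^\infty(P_t\ind_A-\pi(A))\,dt$ is decreasing, and $\cE(f,F)=\cov(f,\ind_A)$ for all $f$. So \eqref{e:hyp} gives $\cE(F)\le-\cE(F,\cA)$, whence $\cE(F)\le\cE(\cA)$. Consequently
\begin{equation}\label{e:H-1}
\cov(f,\ind_A)^2\le\cE(\cA)\,\cE(f)\quad\text{for all }f.
\end{equation}

\emph{The descending stretch.} Consider the paths from $k$ that first reach $0$ at time $l+2$, and let $A=\{\eta_{l-1}=1\}$. Summing \eqref{e:drift} gives
\[
\cL\cA=\text{const}-\tfrac12\eta_1+\sum_{x=1}^{l}\ind_{\{\eta_{x\pm1}=1\}}.
\]
Every term is decreasing and the last one is $\ind_A$, so \eqref{e:hyp} follows from FKG. Counting corners gives $\cE(\cA)\le l+2-k$. Also $\pi(A)=Q_k(l)/Q_k(l+2)\ge(l+2-k)/(4l)$. Therefore
\begin{equation}\label{e:cov1}
\cov(f,\ind_A)^2\le4l\,\pi(A)\,\cE(f).
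\end{equation}

\emph{The pinned stretch.} Consider the paths of length $j$ from $0$ to $0$, and let $A=\{\eta_2=0\}$. With $A_x:=\{\eta_x=\eta_{x+2}=0\}\subset E_x:=\{\eta_{x\pm1}=1\}$, we have
\[
\cL\cA=-1+\ind_A+\sum_{x=2,4,\dots,j-2}\Big(\ind_{A_x}-\frac{\gl-1}{\gl+1}\ind_{E_x}\Big).
\]
For $F$ decreasing and centered, FKG gives $\pi(F|A_x)\ge\pi(F|E_x)\ge0$. By \eqref{e:Y},
\[
\pi(A_x|E_x)=\frac{\gl}{1+\gl}\cdot\frac{\gl Y_{j-x-2}}{Y_{j-x}}\ge\frac{\gl-1}{\gl+1}.
\]
So each summand is positively correlated with $F$, and \eqref{e:H-1} holds with $\cE(\cA)\le2j$.

For $\gl>2$ we can improve on this. Let $y$ be the last zero in $[0,i]$, for some $2\le i<j$, and condition on $y$ and the path to its right. Since excursions have exponential tails, $y\ge i/2$ with probability at least $1-Ce^{-ci}$. Since $u_j$ converges exponentially fast, the conditional probability $\gl Y_{y-2}/Y_y$ of $A$ then differs from $\gl/\varrho$ by at most $Ce^{-ci}$. Apply \eqref{e:H-1} on $[0,y]$ to the conditional covariance, and (G2) to the covariance of the conditional means. This gives $\cov(f,\ind_A)^2\le C(i+j^2e^{-ci})\cE(f)$. Taking $i$ of order $\log j$ when $j$ is large, we get for every $\gl$
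\begin{equation}\label{e:cov2}
\cov(f,\ind_A)^2\le C\theta_j\,\cE(f).
\end{equation}

\emph{Conclusion.} The flip at $l$ is a bijection from $A^0:=\{L=l,\eta_{l+2}=0\}$ to $A^1:=\{L=l+2,\eta_{l-1}=1\}$. By \eqref{e:Y}, $V(l)\le Cw(A^0)=C\gl w(A^1)$. Let $m^0$ and $m^1$ be the averages of $f$ on these two sets. Jensen's inequality bounds $V(l)(m^1-m^0)^2$ by a constant times the energy of the flips. Given $L$, the two stretches are independent. Thus \eqref{e:cov2} and \eqref{e:cov1} give, respectively,
\begin{align*}
V(l)(m^0-m(l))^2&\le C\theta_{n-l}D_{\{L=l\}}(f),\\
w(A^1)(m^1-m(l+2))^2&\le4l\,D_{\{L=l+2\}}(f).\qedhere
\end{align*}
\end{proof}

A pinned path conditioned on $R$ and on its part to the right of $R$ is a one-sided system. Averaging Lemma \ref{l:move} over the conditioning, we obtain
\begin{equation}\label{e:move}
\sum_{l,l'}W(l,l')\big(m_f(l+2,l')-m_f(l,l')\big)^2\le CN\check D(f),
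\end{equation}
and the same bound for increments in $l'$. We will combine it with an elementary Hardy inequality.

\begin{lemma}\label{l:hardy}
If $\gep\in(0,1)$ and $0<v_i\le(1-\gep)v_{i+1}$ for $0\le i<I$, then for all real numbers $m_i$
\[
\sum_{i<I}v_im_i^2\le\frac6{\gep^2}\sum_{i<I}v_i(m_{i+1}-m_i)^2+\frac2\gep v_Im_I^2 .
\]
\end{lemma}

\begin{proof}
Sum the inequalities $v_im_i^2\le(1-\frac\gep2)v_{i+1}m_{i+1}^2+\frac3\gep v_i(m_{i+1}-m_i)^2$.
\end{proof}

\section{Proof of Theorem \ref{th:fast}}

In this section $\gl\le\gl_*$. Although $\pS$ has exponentially small probability, an eigenfunction could a priori be concentrated on it. The main step rules this out for the variables $L$ and $R$.

\begin{proposition}\label{p:key}
Along any sequence of values of $N$, let $F$ be an eigenfunction of $-\cL$ with $w(F)=0$ and eigenvalue at most $(1+o(1))\kappa$. Then $w(m_F^2;\pS)=o(w(F^2))$.
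\end{proposition}

\subsection{Deducing the theorem}

Let $\Phi:=\sum_x\sin(\pi x/N)(\eta_x-h)$. By \eqref{e:drift}, $\cL\Phi=-\kappa\Phi+\Psi$ with $|\Psi|\le N\ind_{\{\min\eta\le1\}}$. Choose $c_0>0$ such that $\pi(\pS)^{1/2}+\pi(\Psi^2)^{1/2}\le e^{-3c_0N}$. The variance of $\Phi$ is of order $N^3$, as it is for the unconstrained bridge. Using $\Phi$ as a test function we get $g\le\kappa+e^{-3c_0N}$.

Suppose that $|g-\kappa|>e^{-c_0N}$ along a subsequence. Let $F$ be a decreasing eigenfunction for $g$ with $\pi(F)=0$ and $\pi(F^2)=1$. Since $(\kappa-g)\pi(F\Phi)=\pi(F\Psi)$, we have $|\pi(F\Phi)|\le e^{-2c_0N}$. An upward flip does not increase $F$, and it increases $\Phi$ by at least $1/N$. Hence
\[
\sum_{\text{edges}}\pi(\eta)r(\eta,\eta')|F(\eta')-F(\eta)|\le Ng|\pi(F\Phi)|\le e^{-2c_0N}.
\]
Apply (G1) on $\bS$ to the indicators $\ind_{\{F>t\}}$ and integrate over $t$. This yields $\bar\pi(|F-\bar\pi(F)|)\le CN^2e^{-2c_0N}$. As $|\bar\pi(F)|\le2\pi(\pS)^{1/2}$, we conclude that $\bar\pi(|F|)\le e^{-c_0N}$.

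Fix a small $\delta>0$ and let $j:=\lceil\delta N\rceil$. Consider the paths that start with $3j$ steps down, end with $3j$ steps up, and stay within distance $j$ of $h-3j$ in between. They have $\bar\pi$-probability at least $c2^{-6j}$, and they lie below every $\eta$ with $\min\eta\ge h-2j$. For such $\eta$, monotonicity gives $F(\eta)\le C2^{6j}e^{-c_0N}$, which is $o(1)$ for small $\delta$. In the same way, $F\ge-o(1)$ on $\{\max\eta\le h+2j\}$.

Now apply Lemma \ref{l:window} with $n=N-2j$, to $F_+$ with $k=h-j$ and to $F_-$ with $k=h+j$. Since $\bar D(F_+)+\bar D(F_-)\le\bar D(F)$, we find
\[
w(F^2;\bS)\le\bar D(F)/\kappa_{N-2j}+o(Z).
\]
Adding \eqref{e:fibre} and using Proposition \ref{p:key}, we get
\[
Z=w(F^2)\le D(F)/\kappa_{N-2j}+o(Z)\le\big((1-2\delta)^2+o(1)\big)Z,
\]
a contradiction.\qed

\subsection{Proof of Proposition \ref{p:key} when $\gl<\gl_*$}

Let $n_0$ be the even element of $\{N/2,N/2+1\}$. Since $d<2a$, \eqref{e:ratio} and \eqref{e:Y} give $W(l,l')\le(1-c)W(l+2,l')$ for $l\le n_0$. For each fixed $l'$, apply Lemma \ref{l:hardy} up to $l=\min(n_0,N-l')$. The terminal points lie on the diagonal $l+l'=N$ or on the line $l=n_0$. On this line, apply the lemma again in the variable $l'$, up to the diagonal. The points with $l>n_0$ have $l'<n_0$ and are covered by symmetry. With \eqref{e:move} we obtain
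\[
w(m_F^2;\pS)\le CND(F)+Cw(m_F^2;\partial).
\]

Take $k=\lceil N^{1/4}\rceil$ and $n=\lceil N^{1/3}\rceil$. Given the position of the contact, each side of a path in $\partial$ is a concatenation of $h$ exchangeable first passage pieces. So the conditional mean of $\ell_k$ is $kN/h$, and $\ell_k>n$ has conditional probability at most $kN/(hn)=o(1)$. By Cauchy--Schwarz and \eqref{e:trace},
\[
w(m_F^2;\partial)\le2w\big(F^2;\partial\cap\{\ell_k\le n\}\big)+o(w(F^2))\le CND(F)+o(w(F^2)).
\]
This concludes the proof, because $D(F)\le CN^{-2}w(F^2)$.\qed

\subsection{Proof of Proposition \ref{p:key} when $\gl=\gl_*$}\label{s:crit}

Now $d=2a$, and the pinned region has width of order $\sqrt N$. We compare the two slopes of the polymer with two independent walks.

Let $(\omega_x)$ and $(\omega'_x)$ be independent i.i.d.\ signs with mean $-d$. We write $\nabla_x$ for the increment of a function under the exchange of $\omega_x$ and $\omega_{x+1}$, and $\var_x$ for the variance with respect to $\omega_x$ alone. Primes denote the same operations on $\omega'$. Set $n_\pm:=N/2\pm\lfloor N^{3/5}\rfloor$. Let $\beta_x:=1$ for $x<n_-$ and $\beta_x:=N^{-1/4}$ otherwise. For a function $v$ of $(\omega_x,\omega'_x)_{x\le N}$, define
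\begin{align*}
\cQ(v)&:=\sum_{x<n_+}\frac{\beta_x}4\bE\big[(\nabla_xv)^2+(\nabla'_xv)^2\big]+\sum_{x=n_+}^N\bE[\var_xv+\var'_xv],\\
\cN(v)&:=\sum_{x=1}^N\bE[\var_xv+\var'_xv].
\end{align*}
Finally let $\Sigma:=\sum_{x\le n_+}(\omega_x+\omega'_x+2d)$ and $\cH:=\{\Sigma\le N^{1/3}\}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{l:cube}
Let $v=v_N\ge0$ vanish outside $\cH$, with $\bE[v^2]\le C$ and $\cQ(v)\le C\kappa$.
\begin{enumerate}[(i)]
\item If $\bP[A_N]\to0$, then $\bE[v^2;A_N]\to0$.
\item If $\cQ(v)\le\kappa(\bE[v^2]+o(1))$, then $\bE[v^2]\to0$.
\end{enumerate}
\end{lemma}

We write $\mu:=w/\Gamma$ and $\cD:=D/\Gamma$, with accents as for $D$, and normalize $\mu(F^2)=1$. Recall that $\mu(\pS)\le1$, $B\le\Gamma$ and $\mu(\bS)\to\infty$. A quantity is called \emph{negligible} if it is $O(N^{-j})$ for every $j$.

\medskip
\emph{Step 1: tightness of $m_F$.} The logarithm of \eqref{e:ratio} with $k=h$ is $O(1/N)$ at $l=N/2$, and its derivative in $l$ is at most $-c/N$ on $[h,N]$. So for large fixed $K$, $p_h$ decays by a factor $1-\gep$ at each step away from $[N/2-K\sqrt N,N/2+K\sqrt N]$, with $\gep=cK/\sqrt N$.

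For each $l'$, apply Lemma \ref{l:hardy} with weights $p_h(l)$ in the direction of decreasing $l$, and average over the terminal point in $[N/2+K\sqrt N,N/2+2K\sqrt N]$. By \eqref{e:W} and \eqref{e:move},
\[
\mu\big(m_F^2;\ l>N/2+2K\sqrt N\big)\le CK^{-2}\big(N^2\cD(F)+1\big)\le CK^{-2},
\]
and likewise for $l'$. For the remaining values of $l'$, argue in the direction of increasing $l$, with terminal point in $[N/2-3K\sqrt N,N/2-2K\sqrt N]$. This respects the constraint $l+l'\le N$. By symmetry, $\mu(m_F^2)$ has mass at most $CK^{-2}$ outside the box
\[
\mathcal B_K:=\{|l-N/2|\le4K\sqrt N,\ |l'-N/2|\le4K\sqrt N\}.
\]

\medskip
\emph{Step 2: truncation.} Summing over powers of two, $\sum_MM(|F|-M)_+\le2F^2$. Hence some $M\in[N^2,N^3]$ satisfies $M\mu((|F|-M)_+)\le C/\log N$. Let $f$ be $F$ truncated to $[-M,M]$. Then
\[
\cD(f)\le-\mu(f\cL F)\le(1+o(1))\kappa\,\mu(fF)\le\kappa\big(\mu(f^2)+o(1)\big).
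\]
We have $|\mu(f;\bS)|\le|\mu(F;\pS)|+\mu(|F-f|)\le2$. Thus (G1) gives $\bar\cD(f)\ge\kappa(\mu(f^2;\bS)-o(1))$, and so
\begin{equation}\label{e:pinnedform}
\check\cD(f)\le\kappa\big(\mu(f^2;\pS)+o(1)\big),\qquad\cD(f)\le C\kappa,\qquad|f|\le N^3.
\end{equation}
On $\mathcal B_K$ the local limit theorem gives $W\ge c_K\Gamma/N$, so that $|m_F-m_f|\le C_KN/M$ there. In view of Step 1, it suffices to prove that $\mu(f^2;\pS)\to0$.

\medskip
\emph{Step 3: transfer to the product space.} Let $S$ and $S'$ be the walks started at $h$ with increments $\omega$ and $\omega'$, and let $T,T'$ be their hitting times of $0$. If $T+T'\le N$, let $\hat f$ be the $\pi$-average of $f$ over the paths with $\eta_x=S_x$ for $x\le T$ and $\eta_{N-x}=S'_x$ for $x\le T'$. Otherwise let $\hat f:=0$. The $\mu$-mass of this set of paths is $u_{N-T-T'}\ge u_\infty$ times the probability of the two stopped walks. We claim that
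\begin{equation}\label{e:transfer}
\cQ(\hat f)\le u_\infty^{-1}\check\cD(f)+o(\kappa).
\end{equation}

The probability that $T$ or $T'$ lies outside $[n_-,n_+)$ is negligible. Hence so is the second sum in $\cQ(\hat f)$. An exchange that preserves $T$ and $T'$ either leaves the stopped walks unchanged or is a corner flip in one of them. By Jensen's inequality, all such exchanges together contribute at most $u_\infty^{-1}\check\cD(f)$. The exchanges at $x<n_-$ that change $T$ or $T'$ have a negligible contribution. By symmetry and the definition of $\beta_x$, \eqref{e:transfer} will follow from
\begin{equation}\label{e:tip}
\sum_x\bE\big[(\nabla_x\hat f)^2;\ \nabla_xT\ne0\big]\le C(\log N)^{14}\kappa .
\end{equation}

Let $k:=\lceil(\log N)^2\rceil$ and $J:=\lceil2k/d\rceil$. Using \eqref{e:trace} with $n=M_0k$, then \eqref{e:long} and \eqref{e:pinnedform}, we get $\mu(f^2;\partial)\le Ck^3\kappa$.

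Let $x_1$ be the hitting time of level $k$ by $S$. Condition on $S$ up to $x_1$ and on $S'$ up to $T'$, and put $n:=N-T'-x_1$. The compatible pinned paths form a one-sided system $(n,k)$. Let $m(l)$ be the conditional mean of $\hat f$ given $T-x_1=l$. For $l\le n$ this is the average that appears in Lemma \ref{l:move}, and for $l>n$ it vanishes. By (G1) and Jensen's inequality,
\[
\bE\big[(\hat f-m(T-x_1))^2;\ T-x_1\le J\big]\le CJ^2\cD(f).
\]
By Lemma \ref{l:move}, where $\theta_{n-l}\le\log N$,
\[
\bE\sum_{l\le J}p_k(l)\big(m(l+2)-m(l)\big)^2\le CJ\cD(f)+C\mu(f^2;\partial).
\]
The last term accounts for $l=n$. Let $l_0\le J$ be the mode of $p_k$. By unimodality and Cauchy--Schwarz, for each $l\le J$ the quantity $p_k(l)(m(l)-m(l_0))^2$ is at most $J$ times the above sum. Altogether,
\[
\bE\big[(\hat f-m(l_0))^2;\ T-x_1\le J\big]\le CJ^3k^3\kappa .
\]

An exchange at $x$ can change $T$ only if $S_{x-1}=1$ and $x\le T$. It then affects neither $x_1$ nor $m(l_0)$. When $T-x_1\le J$ there are at most $J$ such sites $x$, and the event $T-x_1>J$ has negligible probability. Since exchanges preserve $\bP$, the left side of \eqref{e:tip} is at most $4J$ times the last expectation, plus a negligible term. This proves \eqref{e:tip}, and hence \eqref{e:transfer}.

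\medskip
\emph{Step 4: conclusion.} Apply Hoeffding's inequality to the increments after $T$ and $T'$. Outside an event of negligible probability, it gives $\Sigma\le d(T+T'-N)+N^{1/3}$. Thus $v:=|\hat f|\ind_{\cH}$ equals $|\hat f|$ outside such an event. We have $\bE[v^2]\le1/u_\infty$, and by \eqref{e:pinnedform} and \eqref{e:transfer}
\[
\cQ(v)\le\kappa\big(u_\infty^{-1}\mu(f^2;\pS)+o(1)\big).
\]
The set $\{R-L>2N^{3/5}\}$ has negligible $\mu$-mass. So (G2) on $[L,R]$ yields
\[
\mu(f^2;\pS)\le\bE[u_{N-T-T'}\hat f^2]+CN^{6/5}\cD(f)+o(1)\le u_\infty\bE[v^2]+o(1).
\]
In the last step we applied Lemma \ref{l:cube}(i) to $\{|N-T-T'|\le\log N\}$, whose probability vanishes by the central limit theorem. The last two displays show that Lemma \ref{l:cube}(ii) applies. Hence $\bE[v^2]\to0$, and then $\mu(f^2;\pS)\to0$.\qed

\section{Proof of Theorem \ref{th:slow}}

In this section $\gl>\gl_*$, that is $d>2a$. Let $G:=\ind_{\pS}$. The edges between $\pS$ and $\bS$ are the pairs $\{\eta,\eta'\}$ where $\eta\in\partial$ and $\eta'$ is obtained by raising the contact. We call them crossing edges. We have $D(G)=\frac\gl{1+\gl}B$, and we set
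\[
\vartheta_N:=\frac{g\,\bar Z\check Z}{Z\,D(G)} .
\]
Taking $G$ as a test function shows that $\vartheta_N\le1$, so $g$ is exponentially small. Our goal is to prove that $\vartheta_N\to\vartheta>0$. This is \eqref{e:EK}, and the explicit formulas then follow from \eqref{e:stir} and $\check Z\sim u_\infty\Gamma$.

\subsection{The reactive flux}

Define
\[
\Theta_N(t):=-\frac{w(G\cL P_tG)}{D(G)}=\frac1B\sum_{\eta\in\partial}\big(P_tG(\eta)-P_tG(\eta')\big).
\]
By the spectral theorem, $\Theta_N$ is nonincreasing with values in $[0,1]$.

\begin{lemma}\label{l:flux}
For every $t$, $\Theta_N(t)\to\Theta(t)$. The limit $\vartheta$ exists and is at most $2/3$.
\end{lemma}

\begin{proof}
Take $\eta$ uniform in $\partial$ and translate its contact to the origin. The part of $\eta$ between its first and last visits to level $k$ equals a given one-contact path of length $n$ with probability $Q_{2h-2k}(N-n)/B$. By Lemma \ref{l:count}, this converges to $\sigma^n\tau^{2k}$ evaluated at $b=2a$, which is the probability of the same event for $\zeta$. So $\eta$ converges locally to $\zeta$.

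A site whose clock does not ring before $t$ separates the evolutions on its two sides. Hence the laws at time $t$ also converge locally. By \eqref{e:long}, $\eta_x\ge c|x|$ for all $|x|\ge j$ with a probability that tends to one as $j\to\infty$, uniformly in $N$. The same is true for $\zeta$. A contact at such a site requires at least $c|x|/2$ rings, so distant contacts at time $t$ are uniformly unlikely. This proves the convergence.

The function $\Theta$ is thus nonincreasing and nonnegative. Run $\zeta$ and $\zeta'$ with the same updates. They merge if the clock at $0$ rings before those at $\pm1$, whence $\vartheta\le2/3$.
\end{proof}

Let $\nu$ be the spectral measure of $G$ for $-\cL$ in $\ell^2(w)$. For $s>0$,
\begin{equation}\label{e:I}
\begin{split}
I_N(s)&:=\min_\psi\frac{D(\psi)+s\,w((\psi-G)^2)}{D(G)}\\
&=\frac1{D(G)}\int\frac{sy}{s+y}\,\nu(dy)=s\int_0^\infty e^{-st}\Theta_N(t)\,dt .
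\end{split}
\end{equation}
The part of $\nu$ on $(0,\infty)$ has mass $\bar Z\check Z/Z$ and is carried by $[g,\infty)$. Therefore $I_N(s)\ge\frac s{s+g}\vartheta_N$. Letting $N\to\infty$ and then $s\to0$, we obtain
\begin{equation}\label{e:upper}
\limsup_{N\to\infty}\vartheta_N\le\vartheta .
\end{equation}
For the converse we must show that the eigenfunction can be replaced by $G$ away from the bottleneck, at little cost in energy.

\subsection{Estimates inside the wells}

\begin{lemma}\label{l:wells}
For every $f$, $\ \bar Z\var_{\bar\pi}(f)+\check Z\var_{\check\pi}(f)\le CN^4D(f)$.
\end{lemma}

\begin{proof}
The free part is covered by (G1). For the pinned part, let $l_0<N/2$ be the mode of $p_h$. Join $(l,l')$ to $(l_0,l_0)$ by first decreasing the coordinates that exceed $l_0$, and then increasing the others. The product $p_h(l)p_h(l')$ does not decrease along this path. Hence \eqref{e:W} and \eqref{e:move} give $W(l,l')(m_f(l,l')-m_f(l_0,l_0))^2\le CN^2\check D(f)$. Sum over $(l,l')$ and add \eqref{e:fibre}.
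\end{proof}

The main estimate concerns the following neighborhoods of the bottleneck:
\[
\Lambda_K:=\{\eta\in\bS:\min\eta\le K\}\cup\{\eta\in\pS:R-L\le K\}.
\]

\begin{proposition}\label{p:local}
There exist $K_0$ and $\delta>0$ such that for $K_0\le K\le\delta N$ and every $\phi$ with $|\phi|\le1$,
\[
w(\phi^2;\Lambda_K)\le CK^2\big(\bar D(\phi)+\check D(\phi)\big)+Ce^{-cK}B+Ce^{-cN}w(\phi^2).
\]
\end{proposition}

\begin{proof}
Write $\omega(K):=w(\phi^2;\Lambda_K)$ and $D_0:=\bar D(\phi)+\check D(\phi)$. We show that for some integer $M'\ge2$ and all $K_0\le K\le\delta N$,
\begin{equation}\label{e:rec}
\omega(K)\le CK^2D_0+Ce^{-cK}\big(\omega(M'K)+B\big).
\end{equation}
This suffices. Indeed, increase $K_0$ so that $Ce^{-cK_0}\le(M')^{-3}$, and iterate until the scale exceeds $\delta N$. The terms in $D_0$ and $B$ form convergent series. The remaining term is at most $Ce^{-c\delta N/M'}w(\phi^2)$.

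The contribution of $\bS$ satisfies \eqref{e:rec}, by \eqref{e:window} with $(j,k,n)=(K,2K,2M_0K)$ and by \eqref{e:long}.

We turn to $\pS$. Fix $2a<b_1<b_2<d$, and let $k:=MK$ for a large integer $M$. Let $x_1$ be the first visit to level $k$ and put $n:=R-x_1$. Call a path good if $k/b_1\le n\le k/a$. The quantity $Q_k(l)\sigma^l\tau^k$ is the law of the passage time $T_k$ over a distance $k$ of a walk with drift $b$. By \eqref{e:tilt}, the bad paths with $R-L\le K$ have total weight
\[
\sum_{j\le K}\sum_{n\text{ bad}}Y_jQ_k(n-j)Q_{2h-k}(N-n)\le CB\sum_{j\le K}Y_j\sigma^j\,\bP\big[T_k+j\notin[k/b_1,k/a]\big].
\]
Since $b\to2a$, Cram\'er's bound shows that this is at most $CBe^{CK-ck}$, with constants independent of $M$ once $M$ is large. We take $M$ so large that it is at most $CBe^{-K}$.

Next, condition on good values of $x_1$ and $R$, and on the path outside $[x_1,R]$. We get a one-sided system $(n,k)$, all of whose paths lie in $\Lambda_{M'K}$ for $M':=\lceil M/a\rceil$. Let $D_1$ be the energy of $\phi$ in this system and $m(l)$ its averages. By (G1) and (G2), the fluctuations of $\phi$ around $m(L)$ contribute at most $CK^2D_1$.

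Let $l_1$ be the smallest admissible $l\ge k/b_2$. For $l\ge l_1$, \eqref{e:ratio} gives
\[
\frac{p_k(l+2)}{p_k(l)}\le\frac{1-d^2}{1-b_2^2}<1 .
\]
The weights $V(l)$ are proportional to $p_k(l)u_{n-l}$. Apply Lemma \ref{l:hardy} to $m-m(l_1)$ in the direction of decreasing $l$, and then Lemma \ref{l:move}. This gives
\[
\sum_{l\ge l_1}V(l)(m(l)-m(l_1))^2\le CKD_1 .
\]
For large $M$ we have $n-K-l_1\ge K$, and hence $\sum_{l\ge n-K}V(l)\le Ce^{-cK}V(l_1)$. Therefore
\[
\sum_{l\ge n-K}V(l)m(l)^2\le CKD_1+Ce^{-cK}V(l_1)m(l_1)^2 .
\]
Summing over the conditioning proves \eqref{e:rec}.
\end{proof}

\subsection{Conclusion}

Let $f$ be an eigenfunction for $g$. Since $gN^4\to0$, Lemma \ref{l:wells} shows that $\bar\pi(f)\ne\check\pi(f)$. After an affine change we may assume that $\bar\pi(f)=0$ and $\check\pi(f)=1$. Then $w((f-G)^2)\le CN^4D(f)$, and
\[
D(f)=g\Big(\frac{\bar Z\check Z}Z+w((f-G)^2)\Big)=(1+o(1))\,\vartheta_ND(G).
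\]
Let $\tilde f$ be $f$ truncated to $[0,1]$, and let $\phi:=\tilde f-G$. Proposition \ref{p:local} gives, for fixed $K\ge K_0$ and large $N$,
\begin{equation}\label{e:phi}
w(\phi^2;\Lambda_K)\le CK^2D(f)+Ce^{-cK}B .
\end{equation}

\emph{Positivity.} There are $Q_{2h-2}(N-2)\ge cB$ paths in $\partial$ with $\ell_1=2$. Their crossing edges are pairwise disjoint and contained in $\Lambda_K$. Along each of them, $\tilde f-\phi$ varies by one. Hence $cB\le CD(f)+Cw(\phi^2;\Lambda_K)$. Taking $K$ large in \eqref{e:phi} gives $\liminf\vartheta_N>0$. By \eqref{e:upper}, $\vartheta>0$.

\medskip
\emph{Localizing the eigenfunction.} For large fixed $K$, set
\[
\alpha(\eta):=\Big(K^{-3}\sum_x(K-\eta_x)_+^2\Big)^{1/2},\qquad
\chi:=\begin{cases}\min(1,3\alpha)&\text{on }\bS,\\ \min\big(1,(M_0+1-\alpha)_+\big)&\text{on }\pS.\end{cases}
\]
The function $\psi:=G+\chi\phi$ takes its values in $[0,1]$. An upward flip at $x$ decreases $K^3\alpha^2$ by at most $4(K-\eta_x)_+$. So for every $\eta$,
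\begin{equation}\label{e:grad}
\sum_{\text{upward flips }\eta\to\eta'}(\alpha(\eta)-\alpha(\eta'))^2\le16K^{-3}.
\end{equation}

Let $\Omega:=(\bS\cap\{\min\eta\le K\})\cup(\pS\cap\{\alpha\le M_0+2\})$. This set contains the support of $\chi$, and the lower end of every non-crossing edge along which $\chi$ varies. Its paths have at most $CK$ contacts. By \eqref{e:long} with $k=0$, we therefore have $w(\Omega\setminus\Lambda_{M_1K})\le B$ for a large constant $M_1$. With \eqref{e:phi}, it follows that
\begin{equation}\label{e:Omega}
w((\psi-G)^2)\le w(\phi^2;\Omega)\le CK^2B .
\end{equation}

The upper end of a crossing edge has minimum $1$, so $\alpha\ge1/3$ and $\chi=1$ there. At the lower end, $\chi=1$ whenever $\ell_K\le M_0K$. By \eqref{e:long}, $\psi=\tilde f$ at both ends of all but $Ce^{-K}B$ crossing edges. On a non-crossing edge with $\eta\le\eta'$,
\[
\psi(\eta')-\psi(\eta)=\chi(\eta')\big(\tilde f(\eta')-\tilde f(\eta)\big)+\phi(\eta)\big(\chi(\eta')-\chi(\eta)\big).
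\]
The triangle inequality, \eqref{e:grad} and \eqref{e:Omega} now give
\[
D(\psi)^{1/2}\le\big(D(f)+Ce^{-K}B\big)^{1/2}+(CB/K)^{1/2}.
\]
Using $\psi$ in \eqref{e:I} with $s=K^{-5/2}$, we find
\[
I_N(K^{-5/2})\le\vartheta_N+CK^{-1/2}+o(1).
\]
By Lemma \ref{l:flux} and the monotonicity of $\Theta$, the left side converges to a limit that is at least $\vartheta$. Letting $K\to\infty$ gives $\liminf\vartheta_N\ge\vartheta$. Together with \eqref{e:upper}, this proves the theorem.\qed

\appendix

\section{Exclusion with reservoirs on a half-space}

We prove Lemma \ref{l:cube}, keeping the notation of Section \ref{s:crit}. Let $(\xi_i)$ be the $2N$ variables $\omega_x,\omega'_x$, centered and normalized. Expand functions in the orthonormal basis $\prod_{i\in A}\xi_i$. The operator of $\cN$ multiplies the coefficient of $A$ by the degree $|A|$. The operator of $\cQ$ acts on coefficients as minus the generator of a killed exclusion process on two copies of $\{1,\dots,N\}$. Particles cross the bond $\{x,x+1\}$, $x<n_+$, at rate $\beta_x/2$, and each particle in $[n_+,N]$ kills the process at rate one. In particular $\cQ$ preserves the degree.

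We use twice the following standard fact. If $-\mathcal M$ is a symmetric Markov generator, possibly with killing, and $\Pi$ is positive on the support of $v$ and on its neighbors, then $\langle v,\mathcal Mv\rangle\ge\langle v^2,\mathcal M\Pi/\Pi\rangle$.

\medskip
\emph{Comparison of $\cQ$ and $\cN$.} On each copy, the one-particle form is
\[
\cQ_1(z)=\frac12\sum_{x<n_+}\beta_x(z_{x+1}-z_x)^2+\sum_{x\ge n_+}z_x^2 .
\]
By Cauchy--Schwarz,
\begin{equation}\label{e:point}
z_y^2\le C\big(n_+-y+N^{17/20}\big)\cQ_1(z)\qquad\text{for }y\le n_+ .
\end{equation}
On $[1,n_-]$ with a Dirichlet condition at $n_-$, the lowest eigenvalue is $1-\cos(\pi/(2n_--1))\ge\kappa$. Apply this to $z-z_{n_-}$, and use \eqref{e:point} on $[n_-,n_+]$. We get $\|z\|_2\le(\kappa^{-1/2}+CN^{37/40})\cQ_1(z)^{1/2}$. By the Perron--Frobenius theorem on $[1,n_+]$, there is thus a positive $\varphi$ with $\cQ_1\varphi\ge(1-o(1))\kappa\varphi$, where $\cQ_1$ now denotes the operator.

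Let $\Pi(A):=\prod_{i\in A}\varphi_i$. Compared with independent particles, exclusion removes from $\cQ\Pi/\Pi$ one term for each pair of neighboring particles. This term is $\frac{\beta_x}2(2-\varphi_x/\varphi_{x+1}-\varphi_{x+1}/\varphi_x)\le0$. Hence $\cQ\Pi\ge(1-o(1))\kappa|A|\Pi$, and so
\begin{equation}\label{e:QN}
\cQ\ge(1-o(1))\,\kappa\,\cN .
\end{equation}

\medskip
\emph{Proof of (i).} By \eqref{e:QN}, $\cN(v)\le C$. A product of Bernoulli measures with fixed parameter satisfies the logarithmic Sobolev inequality $\mathrm{Ent}(v^2)\le C\cN(v)$, uniformly in the dimension \cite{DSC96}. The entropy inequality then gives
\[
\bE[v^2;A_N]\le\frac{C(\cN(v)+\bE[v^2])}{\log(1/\bP[A_N])}\longrightarrow0 .
\]

\medskip
\emph{Proof of (ii).} Let $\Pi:=3N^{1/3}-\Sigma$. It is at least $2N^{1/3}$ on $\cH$, and $\cN\Pi=\Pi-3N^{1/3}$. On $\cH$, the ratio $3N^{1/3}/\Pi$ is bounded. It is $o(1)$ outside $\{|\Sigma|\le N^{2/5}\}$, an event of vanishing probability. Arguing as in (i), we see that every $\tilde v$ that vanishes outside $\cH$ and has $\bE[\tilde v^2]+\cN(\tilde v)\le C$ satisfies
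\begin{equation}\label{e:half}
\cN(\tilde v)\ge\bE[\tilde v^2]-o(1).
\end{equation}

It remains to exclude near equality. Write $v=v^s+v^\perp$ with $v^s:=\bE[v|\Sigma]$. Both parts vanish outside $\cH$. The projection on functions of $\Sigma$ commutes with $\cN$, so $\cN(v)=\cN(v^s)+\cN(v^\perp)$. Let the subscript $1$ denote the component of degree one.

The coefficients of $v_1^\perp$ sum to zero over the variables that enter $\Sigma$. By exchangeability and the central limit theorem, $\bE[(v_1^\perp)^2;\cH]=(\frac12+o(1))\|v_1^\perp\|^2$. Since $\|v_1^\perp\|^2=\bE[v^\perp v_1^\perp;\cH]$, Cauchy--Schwarz gives $\|v_1^\perp\|^2\le(\frac12+o(1))\|v^\perp\|^2$. As $v^\perp$ is centered,
\[
\cN(v^\perp)\ge2\|v^\perp\|^2-\|v_1^\perp\|^2\ge\big(\tfrac32-o(1)\big)\|v^\perp\|^2 .
\]
The hypothesis and \eqref{e:QN} give $\cN(v)\le\bE[v^2]+o(1)$. Applying \eqref{e:half} to $v^s$, we conclude that $\|v^\perp\|\to0$.

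Hence the coefficients of $v_1$ are, up to $o(1)$ in $\ell^2$, equal to a constant $t/\sqrt{2n_+}$ on $[1,n_+]$ and to zero elsewhere. Here $t=\bE[v\Sigma]/\|\Sigma\|$. Since $\cQ(v_1)\le C\kappa$, \eqref{e:point} shows that their $\ell^2$ norm on $[(1-\gep)n_+,n_+]$ is at most $C\gep+o(1)$. So $|t|\sqrt{\gep/2}\le C\gep+o(1)$ for every $\gep>0$. This forces $t\to0$, and then $\|v_1\|\to0$.

As $v\ge0$ is supported on $\cH$, $t\to0$ implies $\bE[v|\Sigma|]=o(\sqrt N)$. Treating $\{|\Sigma|\le\gep\sqrt N\}$ by Cauchy--Schwarz, we get $\bE[v]\to0$. Finally,
\[
\bE[v^2]+o(1)\ge\cN(v)\ge2\bE[v^2]-2\bE[v]^2-\|v_1\|^2=2\bE[v^2]-o(1),
\]
so that $\bE[v^2]\to0$.\qed

\end{document}
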